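\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\wt}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfa}{\mathbf a}

\title{Uniform sets with few progressions via random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

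\begin{document}

\begin{abstract}
Deng, Tidor, and Zhao showed that colorings without symmetrically colored $k$-term arithmetic progressions ($k$-APs) give rise to $U^{k-2}$-uniform sets with few $k$-APs. This reduces a question of Ruzsa to a Ramsey problem. We give a short, self-contained proof of their theorem. A random polynomial takes the place of equidistribution, and polynomial interpolation takes the place of a case analysis of color patterns.

The same argument covers odd $k$ and all one-dimensional patterns, and it improves the exponent for every even $k\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

Fourier uniformity determines the number of 3-term arithmetic progressions (3-APs) in a dense subset of a cyclic group, but not the number of 4-APs. Gowers~\cite{Gow20} found Fourier uniform sets with fewer 4-APs than a random set of the same density, and Wolf~\cite{Wol10} increased the deficit. Ruzsa~\cite[Problem 3.2]{CL07} asked whether the 4-AP density can fall below every fixed power of the density of the set. The main theorem of Deng, Tidor, and Zhao~\cite{DTZ25} reduces this question, and its analogue for longer progressions, to a problem about colorings. The purpose of this note is to give a simpler proof of that theorem.

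\subsection{Uniform sets with few 4-APs}

For a function $f$ on $\Z/N\Z$, put $\partial_hf(n)=f(n)\overline{f(n-h)}$ and
\[
\Lambda_k(f)=\E_{n,d}\,f(n)f(n+d)\cdots f(n+(k-1)d),
\qquad
\norm{f}_{U^s}^{2^s}=\E_{n,h_1,\dots,h_s}\,\partial_{h_1}\cdots\partial_{h_s}f(n).
\]

\begin{definition}[Least $k$-AP density of a uniform set]
For $k\ge4$ and $0<\alpha<1$, let $\rho_k(\alpha)$ be the infimum of $\liminf_j\Lambda_k(1_{A_j})$ over all sequences $A_j\subset\Z/N_j\Z$ with $N_j\to\infty$ and $\norm{1_{A_j}-\alpha}_{U^{k-2}}\to0$.
\end{definition}

When $k=4$, the condition says that $A_j$ has density $\alpha+o(1)$ and that its nontrivial Fourier coefficients are $o(1)$. So Ruzsa's question is whether $\rho_4(\alpha)$ decays faster than every power of $\alpha$.

For even $k$, a $k$-AP with nonzero common difference is \emph{symmetrically colored} if its sequence of colors is a palindrome. Throughout, $r,N\ge2$ are integers.

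\begin{theorem}[{$k=4$; \cite[Theorem 1.8]{DTZ25}}]\label{thm:four}
If $\Z/N\Z$ has an $r$-coloring with no symmetrically colored 4-AP, then for $0<\alpha<1$,
\[
\rho_4(\alpha)=O_{r,N}\bigl(\alpha^{3+(1/2)\log_rN}\bigr).
\]
\end{theorem}

A coloring of $\Z/22\Z$ gives $\rho_4(\alpha)=O(\alpha^{4.406})$ \cite{DTZ25}. Shi and Dong~\cite{SD26} built better colorings from field norms and deduced from Theorem~\ref{thm:four} that $\rho_4(\alpha)=O_\epsilon(\alpha^{5-\epsilon})$. As a by-product of our proof, we improve this to $O(\alpha^6)$ in Remark~\ref{rem:norm}.

\subsection{Uniform sets with few \texorpdfstring{$k$}{k}-APs}

\begin{theorem}[Even $k$]\label{thm:even}
Let $k\ge4$ be even. If $\Z/N\Z$ has an $r$-coloring with no symmetrically colored $k$-AP, then for $\epsilon>0$ and $0<\alpha<1$,
\[
\rho_k(\alpha)=O_{k,r,N,\epsilon}\bigl(\alpha^{k-1+(2/k)\log_rN-\epsilon}\bigr).
\]
\end{theorem}

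This is proved in \cite[Theorem 2.8]{DTZ25} with $1/(k-1)$ in place of $2/k$. The loss there comes from an open problem about sets without nontrivial solutions to a linear equation, which our proof bypasses. The qualitative form is as follows.

\begin{corollary}[{\cite[Theorems 1.7 and 1.15]{DTZ25}}]\label{cor:qual}
Let $k\ge4$ be even. Suppose that, as $N\to\infty$, the interval $[N]$ can be colored with $N^{o(1)}$ colors so that no $k$-AP is symmetrically colored. Then for each $C>0$ we have $\rho_k(\alpha)<\alpha^C$ once $\alpha$ is small enough.
\end{corollary}

For odd $k$, no hypothesis about colorings is needed.

\begin{theorem}[{Odd $k$; \cite[Theorem 1.13]{DTZ25}}]\label{thm:odd}
If $k\ge5$ is odd, then there is $c>0$ such that $\rho_k(\alpha)<\alpha^{c\log(1/\alpha)}$ whenever $0<\alpha<1/2$.
\end{theorem}

\subsection{Other patterns}

Let $\bfa=(a_1,\dots,a_k)$ be a strictly increasing sequence of $k\ge4$ integers. An \emph{$\bfa$-AP} is a sequence $n+a_1d,\dots,n+a_kd$. Using these in place of $k$-APs defines $\Lambda_\bfa$, $\rho_\bfa$, and symmetrically colored $\bfa$-APs. Call $\bfa$ \emph{symmetric} if $k$ is even and $a_i+a_{k+1-i}$ does not depend on $i$.

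\begin{theorem}[{cf.\ \cite[Theorems 1.20 and 1.22]{DTZ25}}]\label{thm:general}
With constants allowed to depend on $\bfa$:
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:odd} holds for $\bfa$-APs whenever $\bfa$ is not symmetric;
\item[(b)] Theorem~\ref{thm:even} holds for $\bfa$-APs whenever $\bfa$ is symmetric;
\item[(c)] Corollary~\ref{cor:qual} holds for $\bfa$-APs whenever $\bfa$ is symmetric.
\end{enumerate}
\end{theorem}

Deng, Tidor, and Zhao also state their bounds for a torus analogue $\wt\rho_k$ of $\rho_k$ \cite[Theorems 2.6--2.8]{DTZ25}. We prove those versions at the same time. We do not revisit their converse \cite[Theorem 2.9]{DTZ25}.

\subsection{Comparison with the original proof}

There are three simplifications.

First, the sets in \cite{DTZ25} are defined by the fixed polynomial $n^{k-2}$, following Gowers~\cite{Gow01,Gow20}, and are analyzed by smooth approximation and Weyl equidistribution. We use a random polynomial of the same degree. Its values at any $k-1$ points are exactly independent, so both the progression count and the uniformity norm are bounded by first moments.

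Second, one residue class is enough to move a coloring to the circle. This merges the tensor power and the interlacing construction \cite[Lemmas 4.3 and 5.1]{DTZ25} into one short lemma.

Third, for general $k$, the original proof labels the colors by a set with only trivial solutions to a linear equation. It then classifies the trivial solutions and excludes each unwanted kind separately, with two different Behrend-type colorings in the case of general patterns. We instead take a single Behrend coloring $b$ and multiply the given coloring by $1,b,b^2,\dots$. Interpolation then isolates each symmetric pair of terms. This step needs no solution-free set and no classification, it treats all patterns at once, and it is the source of the better exponent.

Several ingredients come from \cite{DTZ25}: intervals positioned according to color (Lemma 4.2 there), the base-9 labels for $k=4$ (Lemma 3.6), coloring digit by digit (Lemma 5.1), controlling carries by congruences (Lemma 7.9), and the use of the axis of a parabola in Behrend's construction~\cite{Beh46} (Lemma 7.11). We prove what we need of each. The limited independence of random polynomials is classical~\cite{Jof74}, as is the use of power sums to build Sidon-type sets. The only result about Gowers norms that we quote is the triangle inequality~\cite{Gow01}.

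\section{Constructing uniform sets at random}

Fix $\bfa$. After a translation we may assume that $a_1=0$, and we write $H=a_k$. Define
\[
w_i=\frac{K}{\prod_{j\ne i}(a_i-a_j)},\qquad W=\sum_{i=1}^k\abs{w_i},
\]
where $K$ is the least positive integer for which all the $w_i$ are integers. For $k$-APs, $w_i=(-1)^{k-i}\binom{k-1}{i-1}$. By Lagrange interpolation, every polynomial $Q(t)$ of degree at most $k-1$ satisfies
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^kw_iQ(a_i)=K\cdot(\text{coefficient of $t^{k-1}$ in $Q$}).
\end{equation}
In particular $\sum_iw_i=0$.

We regard functions on $\T=\R/\Z$ as 1-periodic functions on $\R$. An \emph{$M$-coloring of $\T$} is a step function $g\colon\T\to\{0,1,\dots,M-1\}$, with finitely many steps. From now on, $x,z\in[0,1)$ are independent and uniformly random, and
\[
x_i=x+a_iz,\qquad \Delta g=\sum_{i=1}^kw_i\,g(x_i).
\]
Note that $x_1$ and $x_k$ are independent and uniform modulo 1.

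The torus analogue $\wt\rho_\bfa(\alpha)$ is the infimum of $\E\prod_iF(x_i,y_i)$ over Riemann integrable $F\colon\T^2\to[0,1]$ with $\int_\T F(\cdot,y)\,dy=\alpha$ almost everywhere. Here $(y_1,\dots,y_k)$ is independent of $(x,z)$ and uniform on the subgroup of $\T^k$ given by $\sum_iw_iy_i=0$. Random sets and constant functions give the \emph{trivial bound} $\rho_\bfa(\alpha),\wt\rho_\bfa(\alpha)\le\alpha^k$. All our other bounds come from the next proposition, so they too hold for both $\rho_\bfa$ and $\wt\rho_\bfa$.

\begin{proposition}\label{prop:main}
For $1\le j\le J$, let $g_j$ be an $M_j$-coloring of $\T$. If $0<\alpha\le(W^{J+1}M_1\cdots M_J)^{-1}$, then
\[
\rho_\bfa(\alpha),\ \wt\rho_\bfa(\alpha)\le\alpha^{k-1}\,\PP(\Delta g_1=\dots=\Delta g_J=0).
\]
\end{proposition}

\begin{proof}
Since $\abs{\Delta g_1}<WM_1$, the $WM_1M_2$-coloring $g=g_1+WM_1g_2$ has $\Delta g=0$ exactly when $\Delta g_1=\Delta g_2=0$. By merging repeatedly, we may assume that there is a single $M$-coloring $g$ and that $\alpha\le1/(W^2M)$. Put $\delta=\PP(\Delta g=0)$.

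For $u\in\T$, let $F(u,\cdot)$ be the indicator function of the interval
\[
\bigl[W\alpha g(u),\,W\alpha g(u)+\alpha\bigr)\subset[0,1/W).
\]
For $y_1,\dots,y_k\in[0,1)$, we claim that
\begin{equation}\label{eq:force}
\prod_iF(x_i,y_i)=1\ \text{ and }\ \sum_iw_iy_i\in\Z\qquad\Longrightarrow\qquad\Delta g=0.
\end{equation}
Indeed, $\sum_iw_iy_i$ has absolute value less than 1, so it is zero. It also differs from $W\alpha\Delta g$ by less than $W\alpha$, so the integer $\Delta g$ vanishes. In the definition of $\wt\rho_\bfa$, the variables $y_1,\dots,y_{k-1}$ are independent and uniform, so \eqref{eq:force} gives $\wt\rho_\bfa(\alpha)\le\alpha^{k-1}\delta$.

Now let $p$ be a large prime, let $P$ be a uniformly random polynomial over $\Z/p\Z$ of degree at most $s=k-2$, and set
\[
A=\{n\in\Z/p\Z: F(n/p,P(n)/p)=1\}.
\]

\emph{Progressions.} Fix $n$ and $d\ne0$. The values $P(n+a_id)$ with $i<k$ are independent and uniform, so the $\bfa$-AP $(n+a_id)_i$ lies in $A$ with probability at most $(\alpha+1/p)^{k-1}$. Also $\sum_iw_iP(n+a_id)=0$ by \eqref{eq:lagrange}. So by \eqref{eq:force}, the probability is zero unless $\Delta g=0$ at $(x,z)=(n/p,d/p)$. The region where $\Delta g=0$ has area $\delta$ and is bounded by finitely many line segments, so it contains $(\delta+o(1))p^2$ such points. Hence
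\[
\E_P\,\Lambda_\bfa(1_A)\le\alpha^{k-1}\delta+o(1)\qquad\text{as }p\to\infty.
\]

\emph{Uniformity.} For each $n$, the function $y\mapsto F(n/p,y/p)$ is the indicator of an interval in $\Z/p\Z$. Writing $e_p(y)=e^{2\pi iy/p}$, its Fourier expansion gives
\[
1_A(n)=\sum_{\abs\xi<p/2}c_\xi(n)\,e_p(\xi P(n)),
\qquad \abs{c_0(n)-\alpha}\le\frac1p,
\qquad \abs{c_\xi(n)}\le\frac1{\abs\xi}\quad(\xi\ne0),
\]
where the functions $c_\xi$ do not depend on $P$. If $\theta$ is the coefficient of $n^s$ in $P$, then
\[
\partial_{h_1}\cdots\partial_{h_s}e_p(\xi P)=e_p(s!\,\xi\theta h_1\cdots h_s).
\]
For $\xi\ne0$, this has mean zero over $\theta$ unless some $h_j$ is zero. Therefore $\E_P\norm{c_\xi\, e_p(\xi P)}_{U^s}^{2^s}\le(s/p)\abs\xi^{-2^s}$. By the triangle inequality and Jensen's inequality,
\[
\E_P\norm{1_A-\alpha}_{U^s}\le\frac1p+\Bigl(\frac sp\Bigr)^{2^{-s}}\sum_{0<\abs\xi<p/2}\frac1{\abs\xi}=o(1).
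\]

By Markov's inequality, $\norm{1_A-\alpha}_{U^s}=o(1)$ on an event of probability $1-o(1)$. Some $P$ in this event has $\Lambda_\bfa(1_A)\le\alpha^{k-1}\delta+o(1)$, and so $\rho_\bfa(\alpha)\le\alpha^{k-1}\delta$.
\end{proof}

\section{Coloring the circle, and 4-APs}

One observation handles all rounding and wrap-around in this note.

\begin{lemma}\label{lem:floor}
Let $f(t)=\floor{\beta+t\gamma}$ with $\beta,\gamma\in\R$, and let $a<a'$ be integers. If $a'-a$ divides $f(a')-f(a)$, then $f(a),f(a+1),\dots,f(a')$ is an arithmetic progression.
\end{lemma}

\begin{proof}
Each of the $a'-a$ increments is $\floor\gamma$ or $\floor\gamma+1$. The number of the second kind is divisible by $a'-a$, so it is $0$ or $a'-a$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $\bfa$ be symmetric, and let $\phi$ be an $r$-coloring of $\Z/N\Z$ with no symmetrically colored $\bfa$-AP. For each integer $\ell\ge0$ there is an $Hr^\ell$-coloring $\Phi$ of $\T$ with
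\[
\PP\bigl(\Phi(x_i)=\Phi(x_{k+1-i})\text{ for all }i\bigr)\le N^{-\ell}.
\]
\end{lemma}

\begin{proof}
Put $n(u)=\floor{HN^\ell u}$. Let $\Phi(u)$ record $n(u)\bmod H$ together with the colors $\phi(\floor{n(u)/N^j}\bmod N)$ for $0\le j<\ell$. These data are 1-periodic in $u$.

Suppose that $\Phi(x_i)=\Phi(x_{k+1-i})$ for all $i$. Then $H$ divides $n(x_k)-n(x_1)$, so Lemma~\ref{lem:floor} gives an integer $D$ with $n(x_i)=n(x_1)+a_iD$ for all $i$. If $N^j\mid D$ and $j<\ell$, then the integers $\floor{n(x_i)/N^j}$ form an $\bfa$-AP with difference $D/N^j$. Their $\phi$-colors form a palindrome, so $N^{j+1}\mid D$. By induction $N^\ell\mid D$. Thus $n(x_1)\equiv n(x_k)\pmod{N^\ell}$, which has probability $N^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Here $H=3$, the weights are $-1,3,-3,1$, and $W=8$. For an integer $c\ge0$, let $\sigma(c)$ be the result of reading the base-3 digits of $c$ in base 9. Then $\sigma(c)\le c^2$. Moreover $\sigma(c)+3\sigma(c')$ determines $(c,c')$, because its base-3 digits are those of $c$ and $c'$ interleaved.

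Take $\Phi$ from Lemma~\ref{lem:circle}, and let $g=\sigma\circ\Phi$, which is a $9r^{2\ell}$-coloring. The equation $\Delta g=0$ reads $g(x_1)+3g(x_3)=g(x_4)+3g(x_2)$, so it forces $\Phi(x_1)=\Phi(x_4)$ and $\Phi(x_3)=\Phi(x_2)$. By Proposition~\ref{prop:main},
\[
\rho_4(\alpha)\le\alpha^3N^{-\ell}\qquad\text{whenever }576\,r^{2\ell}\alpha\le1.
\]
For $\alpha\le1/576$, the largest such $\ell$ has $N^{-\ell}\le N(576\alpha)^{(1/2)\log_rN}$. For larger $\alpha$, the trivial bound suffices.
\end{proof}

\section{Longer APs and general patterns}

Given $x,z$ and a coloring $b$ of $\T$, partition $[k]$ into \emph{classes} according to the value of $b(x_i)$. Say that $b$ is \emph{balanced} at $(x,z)$ if $\sum_{i\in I}w_i=0$ for every class $I$. Powers of $b$ let us split an equation into one equation for each class.

\begin{lemma}[Separating the classes]\label{lem:separate}
Let $b,f$ be colorings of $\T$. If $b$ has at most $q$ classes and $\Delta(b^jf)=0$ for $0\le j<q$, then $\sum_{i\in I}w_if(x_i)=0$ for every class $I$ of $b$. In particular, if $\Delta(b^j)=0$ for $1\le j<k$, then $b$ is balanced.
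\end{lemma}

\begin{proof}
Choose a polynomial $Q$ of degree less than $q$ with $Q(b(x_i))=1_I(i)$ for all $i$. The sum in question is $\Delta(Q(b)f)$, which vanishes by linearity. For the last statement take $f=1$ and $q=k$, and recall that $\Delta1=\sum_iw_i=0$.
\end{proof}

We apply this to a Behrend coloring. Let $B\ge2$ and $m\ge1$ be integers, put $L=H!$ and $n_j(u)=\floor{LB^ju}$, and define the 1-periodic step functions
\[
\kappa(u)=\bigl(n_j(u)\bmod L\bigr)_{0\le j\le m},
\qquad
v(u)=\bigl(n_j(u)-Bn_{j-1}(u)\bigr)_{1\le j\le m}.
\]
The vector $v(u)$ lists the first $m$ base-$B$ digits of the fractional part of $Lu$. Hence
\begin{equation}\label{eq:collision}
\PP\bigl(v(x_1)=v(x_k)\bigr)=B^{-m}.
\end{equation}
By numbering their possible values, we view $\kappa$ as an $L^{m+1}$-coloring and $b=(\kappa,\norm v_2^2)$ as an $L^{m+1}mB^2$-coloring.

\begin{lemma}\label{lem:behrend}
The following hold for every $x,z$.
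\begin{enumerate}
\item[(i)] If $\kappa$ is balanced, then there is $D\in\Z^m$ with $v(x_i)=v(x_1)+a_iD$ for all $i$.
\item[(ii)] If $b$ is balanced and $v(x_1)\ne v(x_k)$, then $\bfa$ is symmetric and the classes of $b$ are the $k/2$ pairs $\{i,k+1-i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $w_1+\dots+w_q\ne0$ for $1\le q<k$. Let $Q$ be the polynomial of degree at most $k-1$ that equals 1 at $a_1,\dots,a_q$ and 0 at the other $a_i$. By Rolle's theorem, the nonzero polynomial $Q'$ has at least $k-2$ roots. So $\deg Q=k-1$, and the claim follows from \eqref{eq:lagrange}.

(i) It suffices to show that, for each $j$, the sequence $n_j(x+tz)$, $t=0,\dots,H$, is an arithmetic progression. If it is not, then its increments just before and just after some $0<t<H$ differ. Every positive difference $a_{i'}-a_i$ divides $L$, so by Lemma~\ref{lem:floor} no class of $\kappa$ contains indices $i,i'$ with $a_i<t<a_{i'}$. Hence one of $\{i:a_i<t\}$ and $\{i:a_i\le t\}$ is a union of classes. Its weights sum to zero, contrary to the previous paragraph.

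(ii) Each class of $\kappa$ is a union of classes of $b$, so (i) applies, and $D\ne0$. Let $t_0$ be the point where the quadratic $t\mapsto\norm{v(x_1)+tD}_2^2$ is smallest. Distinct indices $i,i'$ in one class of $b$ must satisfy $a_i+a_{i'}=2t_0$. No class is a singleton, since the weights are nonzero. So the classes are pairs, and reflection in $t_0$ permutes $a_1,\dots,a_k$ by swapping the members of each pair. As reflection reverses order, it sends $a_i$ to $a_{k+1-i}$.
\end{proof}

Theorem~\ref{thm:general} contains Theorems~\ref{thm:even} and~\ref{thm:odd} and Corollary~\ref{cor:qual}, so it is all that remains to be proved.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $B=2^m$. Then $b$ is an $R$-coloring with $R=(8L^2)^m$, and the probability in \eqref{eq:collision} is $2^{-m^2}$.

(a) Apply Proposition~\ref{prop:main} to $b,b^2,\dots,b^{k-1}$. If $\Delta$ vanishes on all of these, then $b$ is balanced by Lemma~\ref{lem:separate}. Since $\bfa$ is not symmetric, Lemma~\ref{lem:behrend} gives $v(x_1)=v(x_k)$. So, with $C_1=W^k(8L^2)^{k^2}$,
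\[
\rho_\bfa(\alpha)<2^{-m^2}\qquad\text{whenever }\alpha\le C_1^{-m}.
\]
For $\alpha\le1/C_1$, the choice $m=\floor{\log_{C_1}(1/\alpha)}$ gives the result. For larger $\alpha$, the trivial bound suffices if $c$ is small.

(b) Let $\ell\ge1$, take $\Phi$ from Lemma~\ref{lem:circle}, and put $m=\lceil\sqrt{\ell\log_2N}\,\rceil$. Apply Proposition~\ref{prop:main} to
\[
b,\ b^2,\ \dots,\ b^{k-1},\qquad\Phi,\ b\Phi,\ \dots,\ b^{k/2-1}\Phi.
\]
Suppose that $\Delta$ vanishes on all of these and that $v(x_1)\ne v(x_k)$. Then $b$ is balanced, so its classes are the pairs $\{i,k+1-i\}$, and $w_{k+1-i}=-w_i$. Lemma~\ref{lem:separate} with $f=\Phi$ and $q=k/2$ now gives $\Phi(x_i)=\Phi(x_{k+1-i})$ for all $i$. Therefore
\[
\rho_\bfa(\alpha)\le\alpha^{k-1}\bigl(2^{-m^2}+N^{-\ell}\bigr)\le2\alpha^{k-1}N^{-\ell}
\qquad\text{whenever }W^{2k}R^{k^2}(Hr^\ell)^{k/2}\alpha\le1.
\]
Since $R=e^{O(\sqrt\ell)}$, we may take $\ell=(2/k-o(1))\log_r(1/\alpha)$ as $\alpha\to0$. This proves the bound for small $\alpha$, and the trivial bound covers the rest.

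(c) Let $N$ be coprime to $H$, and let $\phi$ be an $N^{o(1)}$-coloring of $\{0,\dots,N-1\}$ with no symmetrically colored $\bfa$-AP. Write $\bar n=n-N\floor{n/N}$, and give $n\bmod N$ the color $(\phi(\bar n),\bar n\bmod H)$. Suppose that the integers $n_i=n+a_id$, where $N\nmid d$, are symmetrically colored modulo $N$. Then $H$ divides both $\bar n_k-\bar n_1$ and $n_k-n_1$, so it divides $\floor{n_k/N}-\floor{n_1/N}$. By Lemma~\ref{lem:floor}, the $\bar n_i$ form an $\bfa$-AP of integers with difference congruent to $d$ modulo $N$. This contradicts the choice of $\phi$. So (b) applies with $r=HN^{o(1)}$, and $\log_rN$ can be made arbitrarily large.
\end{proof}

\begin{remark}\label{rem:norm}
The field norms used by Shi and Dong~\cite{SD26} can be inserted directly into Proposition~\ref{prop:main}. This gives, unconditionally,
\[
\rho_\bfa(\alpha)=O_\bfa(\alpha^{2k-2}),\qquad\text{and in particular}\qquad\rho_4(\alpha)=O(\alpha^6).
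\]
To see this, take $m=k-1$ and let $B>K$ be prime. Written in a basis, the norm from $\mathbb F_{B^{k-1}}$ to $\mathbb F_B$ is a form $\nu$ of degree $k-1$ on $\mathbb F_B^{k-1}$ that vanishes only at 0. View $g=\nu\circ v$ as a $B$-coloring, and apply the proposition to $\kappa,\kappa^2,\dots,\kappa^{k-1},g$. If $\Delta$ vanishes on all of these, then Lemmas~\ref{lem:separate} and~\ref{lem:behrend}(i) give $v(x_i)=v(x_1)+a_iD$, and \eqref{eq:lagrange} gives $0=\Delta g\equiv K\nu(D)\pmod B$. So $D\equiv0\pmod B$, and hence $v(x_1)=v(x_k)$. By \eqref{eq:collision}, $\rho_\bfa(\alpha)\le(\alpha/B)^{k-1}$ whenever $B\le c'/\alpha$, where $c'>0$ depends only on $\bfa$. For small $\alpha$, Bertrand's postulate provides such a prime $B$ of order $1/\alpha$.
\end{remark}

\end{document}
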